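\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\uk}{\underline{\Bbbk}}
\newcommand{\sotimes}{\mathbin{\widetilde{\otimes}}}
\newcommand{\Coh}{\mathscr{C}oh}
\newcommand{\Cat}{\mathscr{C}at}
\newcommand{\CAT}{\mathbf{Cat}}
\newcommand{\Fl}{\mathscr{F}l}
\newcommand{\Gr}{\mathscr{G}r}
\newcommand{\Sets}{\mathscr{S}ets}
\newcommand{\Spaces}{\mathscr{S}paces}
\newcommand{\Str}{\mathscr{S}tr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\dg}{\mathrm{dg}}
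\newcommand{\coh}{\mathrm{coh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RHom}{\mathbb{R}\underline{\mathrm{Hom}}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\title{\sc Contractible higher operads, the twisted tensor product, and linear $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
D.Tamarkin and B.Shoikhet answered Drinfeld's question ``What do dg categories form?'' by making dg categories an algebra over a contractible 2-operad. We determine what such an algebra is.

For every $n$ and every field $\k$, the algebras over a cofibrant contractible dg $n$-operad are, up to quasi-isomorphism, the same as $\k$-linear $(\infty,n)$-categories with a chosen strict $(n-1)$-skeleton. This is a many-object form of Batanin's theorem on $E_n$-algebras. For $n=2$ the choice of a skeleton can be removed, and one gets the whole homotopy theory of $\k$-linear $(\infty,2)$-categories. The same holds for categories enriched over the twisted tensor product, which gives a dg analogue of the Gordon--Power--Street coherence theorem.

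We deduce that every answer to Drinfeld's question of Tamarkin's kind yields the $(\infty,2)$-category defined by To\"en's internal Hom. For $d\ge2$, linear $(\infty,d)$-categories with all their transformations are not presented by an algebra over any contractible $d$-terminal $(d+1)$-operad.
}\end{center}}

\section{Introduction}

\subsection{}
In this paper we identify the homotopy theory of algebras over contractible higher operads in complexes. We apply the result to the question ``What do dg categories form?'' of V.Drinfeld [Dr]. Throughout, $\k$ is a field of arbitrary characteristic.

For dg functors $F,G\colon A\to B$, the derived natural transformations from $F$ to $G$ form the normalised Hochschild complex $\Coh(F,G)$ of $A$ with coefficients in $B(F-,G-)$. These complexes are the morphisms of a dg category $\Coh_\dg(A,B)$. Their horizontal composition is defined only up to homotopy. Thus dg categories, dg functors and the complexes $\Coh(F,G)$ make a 2-graph $\Cat_\dg^\coh(\k)$ which is not a strict 2-category.

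D.Tamarkin [T] proved that this 2-graph is an algebra over a contractible 2-operad in the sense of M.Batanin [Ba1]. B.Shoikhet [Sh2] obtained a second such operad $\cO$ from his twisted tensor product, characterised by
\begin{equation}\label{adj}
\Fun_\dg(A\sotimes B,E)=\Fun_\dg(A,\Coh_\dg(B,E)).
\end{equation}

There is also an answer of a different nature. The internal Hom $\RHom$ of B.To\"en [To] enriches the $\infty$-category of dg categories over itself. This gives a $\k$-linear $(\infty,2)$-category in the sense of D.Gepner and R.Haugseng [GH].

The first answer comes with formulas, and the second with a general theory. Three questions have to be settled before they can be used together. Does an algebra over a contractible 2-operad define an $(\infty,2)$-category? Do all linear $(\infty,2)$-categories, and all functors between them, arise in this way? Do the answers to Drinfeld's question agree? We settle these questions, and we determine what happens to the first two in every dimension.

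\subsection{}
By a dg $n$-operad we mean an $(n-1)$-terminal $n$-operad in complexes, with all pasting diagrams allowed as arities (see Appendix \ref{appB}). An algebra over such an operad $\cP$ consists of a strict $(n-1)$-category, called its {\it skeleton}, a complex for each pair of parallel $(n-1)$-cells, and an action of $\cP$ on these complexes. A {\it quasi-isomorphism} of algebras is a map which is an isomorphism on skeleta and a quasi-isomorphism on all complexes. Let $\bA(\cP)$ be the $\infty$-category obtained by inverting the quasi-isomorphisms.

On the other side, let $\Cat_n$ be the $\infty$-category of $\k$-linear $(\infty,n)$-categories, obtained from the derived $\infty$-category $D(\k)$ by enriching $n$ times. Dropping the completeness conditions gives the $\infty$-category $\Fl_n$ of {\it flagged} linear $(\infty,n)$-categories, with a completion functor $L\colon\Fl_n\to\Cat_n$. Let $\Fl_n^s\subset\Fl_n$ consist of the objects whose spaces of cells of dimension less than $n$ are discrete. These cells then form a strict $(n-1)$-category, again called the skeleton.

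\begin{theorem}\label{thm1}
Let $n\ge1$. Every contractible dg $n$-operad $\cP$ has a canonical functor
$$
K_\cP\colon\bA(\cP)\to\Fl_n^s
$$
preserving the skeleton and the complexes of $n$-cells. If $\cP$ is cofibrant, then $K_\cP$ is an equivalence of $\infty$-categories.
\end{theorem}

The objects of $\Fl_n^s$ with terminal skeleton are the $E_n$-algebras in $D(\k)$, by [L2, Th. 5.1.2.2]. So Theorem \ref{thm1} is a many-object counterpart of Batanin's symmetrisation theorem [Ba2,3]. Some hypothesis on $\cP$ is needed for the last assertion: for the trivial operad and $n\ge2$, the algebras with terminal skeleton are strictly commutative.

\subsection{}
Let $n=2$. If $\cP$ is contractible and $X$ is a $\cP$-algebra, then $H^0X$ is a strict 2-category. Call $X\to Y$ an {\it equivalence} if it is a quasi-isomorphism on each complex of 2-cells and $H^0X\to H^0Y$ is a biequivalence.

A category enriched over $(\Cat_\dg(\k),\sotimes)$ will be called a {\it dg Gray category}; the analogy with Gray categories is pointed out in [Sh2]. It has strictly associative and unital compositions of 1-cells, vertical compositions and whiskerings. Only the interchange law is weak, and it is governed by brace operations. The dg Gray categories are exactly the $\cO$-algebras (Lemma \ref{lemO}).

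\begin{theorem}\label{thm2}
Let $\cP$ be a cofibrant contractible dg 2-operad, or let $\cP=\cO$. Then $K_\cP$ is an equivalence, and $LK_\cP$ induces an equivalence of $\infty$-categories
$$
\{\cP\text{-algebras}\}[\text{equivalences}^{-1}]\simeq\Cat_2 .
$$
In particular, every $\k$-linear $(\infty,2)$-category is equivalent to a dg Gray category.
\end{theorem}

Thus $\sotimes$ does for linear $(\infty,2)$-categories what the Gray product does for tricategories in [GPS].

\subsection{}
Let $\CAT_d$ be $\Cat_d$ enriched over itself. It is a linear $(\infty,d+1)$-category. For $d=1$ its objects are dg categories and its Hom categories are $\RHom(A,B)$.

Call an action of a contractible 2-operad $\cP$ on $\Cat_\dg^\coh(\k)$ {\it standard} if:
\begin{itemize}
\item[(S1)] the strict 2-category of dg categories, dg functors and ordinary natural transformations is a subalgebra, on which $\cP$ acts through its augmentation;
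\item[(S2)] the vertical composition and the whiskerings induced on $H^\bullet\Coh(-,-)$ are the usual ones.
\end{itemize}
The actions constructed in [T] and [Sh2] are standard.

\begin{theorem}\label{thm3}
For every standard action of a contractible 2-operad $\cP$, the functor $LK_\cP$ takes the full subalgebra of cofibrant dg categories to $\CAT_1$, up to equivalence. For every dg category $A$, the $E_2$-algebra which $K_\cP$ assigns to the Hochschild complex $\Coh(\id_A,\id_A)$ is equivalent to the $E_2$-algebra $\End(\id_A)$ computed in $\CAT_1$.
\end{theorem}

In this sense Drinfeld's question has only one answer. In higher dimensions the strictness of the skeleton becomes a real restriction.

\begin{theorem}\label{thm4}
Let $d\ge2$.
\begin{itemize}
\item[(i)] Let $u$ be a map from a strict $d$-category $C$ to the $(\infty,d)$-category underlying $\CAT_d$. Then the complexes of $(d+1)$-morphisms $uf\to ug$ form, up to quasi-isomorphism, an algebra with skeleton $C$ over any cofibrant contractible dg $(d+1)$-operad.
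\item[(ii)] $\CAT_d$ is not equivalent to $LK_\cP(X)$ for any algebra $X$ over any contractible dg $(d+1)$-operad $\cP$. For every $n\ge3$ there is a small linear $(\infty,n)$-category outside the essential image of all the functors $LK_\cP$.
\end{itemize}
\end{theorem}

\subsection{}
The proofs use no configuration spaces. Instead we let the skeleton vary. The free $\cP$-algebra with a fixed skeleton is complicated; already for the terminal skeleton it is a free $E_n$-algebra when $\cP$ is cofibrant and contractible. The free $\cP$-algebra on a {\it graph}, whose skeleton is generated freely as well, is just a sum over pasting diagrams. Contractibility says that it is quasi-isomorphic to the free strict $n$-category.

Hence all contractible operads induce one and the same monad on the $\infty$-category of graphs. Its algebras turn out to be $\Fl_n^s$, and this defines $K_\cP$. Theorem \ref{thm1} then becomes the statement that $\bA(\cP)$ is monadic over graphs, which we prove by induction on the cells of $\cP$. For $\cO$ we use instead an explicit description of free dg Gray categories.

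\subsection{}
The closest earlier results concern one object or one dimension. Batanin's theorem [Ba2,3] treats the terminal skeleton, for pruned reduced operads. The case of Theorem \ref{thm2} for $\cO$ with terminal skeleton is the comparison of brace algebras with $E_2$-algebras due to J.McClure and J.Smith [MS]. For $n=1$, the comparison of dg categories with $\Cat_1$ is due to Haugseng [H1]. Haugseng [H2] also compared $\Theta_n$-spaces with iterated Segal spaces through their monads on globular spaces, and we borrow this idea.

G.Faonte [Fa] compared the individual categories of coherent transformations with $\RHom$. Shoikhet compared $\cO$ with Tamarkin's operad in [Sh3]. In [Sh4] he constructed contractible $(d+1)$-operads aimed at the higher Deligne conjecture; Theorem \ref{thm4} shows how much of $\CAT_d$ an algebra over such an operad can describe. A different strict approach to the monoidal structure of dg categories, through coalgebras, is due to J.Holstein and A.Lazarev [HL].

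N.Bottman and S.Carmeli [BC] expect a functor to $(\infty,2)$-categories from algebras over their relative 2-operads. Batanin's 2-operads are those relative to the associative operad. In this case, for unital dg algebras, Theorems \ref{thm1} and \ref{thm2} provide the functor and show when it is an equivalence.

\subsection{Organisation of the paper}
Section \ref{sec2} proves that $\Fl_n^s$ is monadic over graphs. Section \ref{sec3} constructs $K_\cP$ and proves Theorem \ref{thm1}. Section \ref{sec4} treats dg Gray categories, and Section \ref{sec5} completes the proof of Theorem \ref{thm2}. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{sec6}.

Appendix \ref{appA} proves a technical lemma on coloured dg operads. Appendix \ref{appB} fixes our conventions on $n$-operads. Large objects, such as $\CAT_d$, are handled by passing to a larger universe.

\section{Linear $(\infty,n)$-categories and graphs}\label{sec2}

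\subsection{General facts}
A {\it localisation} is a functor of the form $\mathscr E\to\mathscr E[W^{-1}]$; it need not have an adjoint. We use the following known facts.

\begin{itemize}
\item[(F1)] An adjunction in which both functors preserve weak equivalences induces an adjunction of localisations [Ci, Prop. 7.1.14].

\item[(F2)] Let $\mathscr E\to\mathscr B$ be a cartesian fibration, and let $W$ be a class of arrows in its fibres which is stable under the pullback functors. Then $\mathscr E[W^{-1}]\to\mathscr B$ is a cartesian fibration whose fibres are the localised fibres [Hi1, Prop. 2.1.4]. Consequently, a functor of cartesian fibrations preserving cartesian arrows is a localisation (or an equivalence) if it is so on each fibre.

\item[(F3)] Let $U\colon\mathscr A\to\mathscr G$ have a left adjoint $F$, and let $\mathscr A^\wedge$ be the $\infty$-category of algebras over the monad $UF$. The functor $\mathscr A\to\mathscr A^\wedge$ preserves free objects. It is initial among functors over $\mathscr G$ from $\mathscr A$ to $\infty$-categories monadic over $\mathscr G$. We call it the {\it monadic completion}. A functor over $\mathscr G$ which preserves free objects induces an equivalence of monadic completions. See [L2, Sect. 4.7.3].

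\item[(F4)] Call $U$ a {\it Beck functor} if it is conservative and every $U$-split simplicial object has a colimit preserved by $U$. A right adjoint is monadic if and only if it is a Beck functor [L2, Th. 4.7.3.5].

\item[(F5)] A functor $\mathscr E\to\mathscr B$ is a localisation if, for every $m\ge0$ and every $[m]\to\mathscr B$, the $\infty$-category of its lifts to $\mathscr E$ is weakly contractible. Indeed, the Rezk nerve of $\mathscr E$, relative to the arrows inverted in $\mathscr B$, is then the nerve of $\mathscr B$, and [MG, Th. 3.8] applies.
\end{itemize}

\subsection{Flagged categories}\label{secflag}
Let $\mathscr W$ be a presentably symmetric monoidal $\infty$-category. Write $\Fl(\mathscr W)$ for the $\infty$-category of categorical algebras in $\mathscr W$ [GH]. These are $\mathscr W$-enriched $\infty$-categories with a space of objects and no completeness condition. Write $\Cat(\mathscr W)$ for the complete ones. Both are presentably symmetric monoidal [GH], [H3]. The inclusion has a symmetric monoidal left adjoint $L$, which inverts exactly the fully faithful and essentially surjective functors [GH, Sect. 5].

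The space of objects defines a cartesian fibration $\Fl(\mathscr W)\to\Spaces$. For a set $S$, the fibre $\Fl(\mathscr W)_S$ is monadic over $\mathscr W^{S\times S}$, and the forgetful functor preserves sifted colimits. The monad is
\begin{equation}\label{path}
\Path(X)(x,y)=\coprod_{x=x_0,\dots,x_r=y}X(x_{r-1},x_r)\otimes\dots\otimes X(x_0,x_1).
\end{equation}

Put $\Fl_0=\Cat_0=D(\k)$, $\Fl_n=\Fl(\Fl_{n-1})$ and $\Cat_n=\Cat(\Cat_{n-1})$. Completing first the Hom objects and then the category defines $L\colon\Fl_n\to\Cat_n$. By [H1], dg categories with a fixed set of objects $S$ present $\Fl(D(\k))_S$, and all dg categories present $\Cat_1$.

Replace $D(\k)$ by the terminal $\infty$-category in the definition of $\Fl_n$. The result is the $\infty$-category of flagged $(\infty,n-1)$-categories, and $\Fl_n$ maps to it by a functor $\sk$ which forgets the complexes. This functor preserves limits. It has a fully faithful right adjoint $C\mapsto(C,0)$, which makes all complexes zero. Hence $\sk$ is a cartesian fibration: the pullback of $X$ along $u\colon C\to\sk X$ is $X\times_{(\sk X,0)}(C,0)$, and its complexes are $X(uf,ug)$. The subcategory $\Fl_n^s$ is the part of $\Fl_n$ lying over the category $\Str_{n-1}$ of strict $(n-1)$-categories.

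\subsection{Monadicity over graphs}
For an $\infty$-category $\mathscr W$, let $\Gr(\mathscr W)\to\Sets$ be the cartesian fibration with fibres $\mathscr W^{S\times S}$. Put $\Gr_0=D(\k)$ and $\Gr_n=\Gr(\Gr_{n-1})$. All forgetful functors to $\Gr_n$ are denoted by $U$.

Starting instead from the ordinary category of complexes, one gets the category of {\it dg $n$-graphs}. Its objects are $(n-1)$-globular sets with a complex $X(f,g)$ for each pair of parallel $(n-1)$-cells. By (F2), its localisation at the quasi-isomorphisms is $\Gr_n$.

Since $\k$ is a field, the functor from complexes to $D(\k)$ is symmetric monoidal. By induction it gives a functor $J$ from strict dg $n$-categories to $\Fl_n^s$.

\begin{prop}\label{propmon}
Both $\Gr(\Fl_{n-1}^s)$ and $\Fl_n^s$ are monadic over $\Gr_n$. The functor $J$ preserves free objects.
\end{prop}

\begin{proof}
We use induction, starting from $\Fl_0^s=\Gr_0$. Put $\mathscr W=\Fl_{n-1}^s$. It is closed in $\Fl_{n-1}$ under coproducts and tensor products. The functor $U\colon\mathscr W\to\Gr_{n-1}$ takes these to coproducts and cellwise tensor products of graphs.

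The functor $\Gr(\mathscr W)\to\Gr_n$ is conservative, and has a left adjoint computed on Hom objects. Let $X_\bullet$ be a $U$-split simplicial object of $\Gr(\mathscr W)$. Its sets of objects $S_\bullet$ have a split colimit $S$. The fibration $\Gr(\mathscr W)\to\Sets$ is also cocartesian, with pushforward given by coproducts. So the colimit of $X_\bullet$ is the graph on $S$ with
\begin{equation}\label{colgr}
X(x,y)=\colim_{[p]}\coprod_{(x',y')\mapsto(x,y)}X_p(x',y'),
\end{equation}
provided that these colimits exist. The same formula holds in $\Gr_n$. The simplicial object in \eqref{colgr} is $U$-split, because $U$ preserves coproducts. By induction its colimit exists and is preserved by $U$. Thus $\Gr(\mathscr W)$ is monadic over $\Gr_n$.

The functor $\Fl_n^s\to\Gr(\mathscr W)$ is a map of cartesian fibrations over $\Sets$, and is monadic on each fibre. So it has a left adjoint which keeps the set of objects, and it is monadic, with monad $\Path$.

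By \eqref{path}, $U\circ\Path$ factors through $U$. Hence $\Path$ preserves $U$-split simplicial objects. It also preserves their colimits, since this can be tested in $\Gr_n$, where they are split. The same then holds for all powers of $\Path$. A colimit preserved by all powers of a monad is created by the forgetful functor from its algebras [L2, Sect. 4.2.3]. Therefore $\Fl_n^s\to\Gr_n$ is a Beck functor. It is a composite of right adjoints, so it is monadic.

In both the strict and the flagged setting, the free object is obtained by taking free Hom objects and then applying \eqref{path}. Since $J$ preserves tensor products and coproducts, it preserves free objects.
\end{proof}

\section{The comparison functor}\label{sec3}

\subsection{The construction}
Let $\cP$ be a dg $n$-operad. The free $\cP$-algebra on a dg $n$-graph $X$ has as its skeleton the free strict $(n-1)$-category on $\sk X$. Its complexes are
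\begin{equation}\label{free}
T_\cP X(f,g)=\bigoplus_{(D,\ell)\colon f\Rightarrow g}\cP(D)\otimes X^\ell .
\end{equation}
Here $(D,\ell)$ runs over the pasting diagrams labelled in $\sk X$ with source $f$ and target $g$, and $X^\ell$ is the tensor product of the complexes attached to the $n$-cells of $D$. This functor preserves quasi-isomorphisms. By (F1), it gives a left adjoint to $U\colon\bA(\cP)\to\Gr_n$.

Now let $\cP$ be contractible, with augmentation $\cP\to\triv$. The $\triv$-algebras are the strict dg $n$-categories. Consider the functors over $\Gr_n$
$$
\bA(\cP)\longleftarrow\bA(\triv)\overset{J}{\longrightarrow}\Fl_n^s .
$$
The left one preserves free objects by \eqref{free} and contractibility. The right one does so by Proposition \ref{propmon}. By (F3), both induce equivalences of monadic completions. Define $K_\cP$ as the composite
$$
\bA(\cP)\to\bA(\cP)^\wedge\simeq\bA(\triv)^\wedge\simeq(\Fl_n^s)^\wedge\simeq\Fl_n^s .
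$$

\begin{prop}\label{propK}
\begin{itemize}
\item[(i)] $K_\cP$ is the monadic completion of $\bA(\cP)$ over $\Gr_n$. In particular, it commutes with $U$ and preserves free objects.
\item[(ii)] $K_\triv=J$. For a map $\cP'\to\cP$ over $\triv$, the functor $K_\cP$ is the restriction to $\cP'$ followed by $K_{\cP'}$.
\item[(iii)] $X$ and $K_\cP X$ have the same skeleton, as a strict $(n-1)$-category, and the same compositions on cohomology.
\end{itemize}
\end{prop}

\begin{proof}
Parts (i) and (ii) hold by construction and by functoriality of monadic completion. For the skeleton, apply (ii) to the natural map $X\to(\sk X,0)$, whose target is strict. The compositions on cohomology are read off from the structure map of $UX$ as an algebra over the monad, which is the same for $X$ and $K_\cP X$.
\end{proof}

\subsection{Algebras with a fixed skeleton}
The $\cP$-algebras with a fixed skeleton $C$ are the algebras over a coloured symmetric dg operad $\cP_C$. Its colours are the pairs of parallel $(n-1)$-cells of $C$. Algebras can be pulled back along maps of skeleta. So by (F2), $\bA(\cP)\to\Str_{n-1}$ is a cartesian fibration. Its fibre over $C$ is the localisation $\bA(\cP_C)$ of the category of $\cP_C$-algebras.

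An $n$-operad, or an operad with a given set of colours, is {\it cellular} if it is the colimit of a sequence $R_0\to R_1\to\cdots$ of the following kind. The operad $R_0$ is initial. The operad $R_{m+1}$ is obtained from $R_m$ by freely adjoining a set of operations $z_j$, with $dz_j=c_j$ for cycles $c_j$ of $R_m$. A {\it cofibrant} operad is a retract of a cellular one. If $\cP$ is cellular then so is $\cP_C$: a cell of arity $D$ gives one cell for each labelling of $D$ in $C$.

\begin{lemma}\label{lemcell}
Let $R=\colim R_m$ be a cellular dg operad with set of colours $\Lambda$.
\begin{itemize}
\item[(i)] Assemble the cycles $c_j$ of $R_m$ into a natural map $c\colon\Phi X\to X$ for $R_m$-algebras $X$. Here $\Phi$ is the endofunctor of $\Lambda$-families of complexes given by the sum, over $j$, of the suitably shifted tensor products of the inputs of $c_j$. Then $\bA(R_{m+1})$ is equivalent, by the evident functor, to the $\infty$-category of objects $X\in\bA(R_m)$ equipped with a null-homotopy of $c$ in $D(\k)^\Lambda$.
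\item[(ii)] The functor $\bA(R)\to\lim_m\bA(R_m)$ is an equivalence.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{appA}.

\subsection{Proof of Theorem \ref{thm1}}
By Proposition \ref{propK}(i), it remains to prove the following.

\begin{prop}
If $\cP$ is a cofibrant dg $n$-operad, then $\bA(\cP)$ is monadic over $\Gr_n$.
\end{prop}

\begin{proof}
The functor $\bA(\cP)\to\bA(\cP)^\wedge$ is natural in $\cP$, and a retract of an equivalence is an equivalence. So we may assume that $\cP=\colim\cP_m$ is cellular. We show by induction that $\bA(\cP_m)\to\Gr_n$ is a Beck functor. We repeatedly use a standard fact: a diagram in a limit of $\infty$-categories has a colimit, preserved by the projections, if its components have colimits preserved by the transition functors (see [L1, Lemma 5.4.5.5]).

For $m=0$, the $\infty$-category $\bA(\cP_0)$ is the fibre product of $\Str_{n-1}$ and $\Gr_n$ over $(n-1)$-globular sets. The claim follows because $\Str_{n-1}$ is monadic over globular sets.

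Let $\cP_{m+1}$ be obtained by attaching cells along cycles $c_j\in\cP_m(D_j)$ of degrees $r_j$. Define an endofunctor $\Phi$ of dg $n$-graphs as follows. The skeleton of $\Phi X$ is the globular set underlying the free strict $(n-1)$-category on $\sk X$, and
$$
\Phi X(f,g)=\bigoplus_j\ \bigoplus_{(D_j,\ell)\colon f\Rightarrow g}X^\ell[-r_j].
$$
Let $\Cone\Phi X$ have the same skeleton, with each complex replaced by the cone of its identity. Both functors descend to $\Gr_n$.

For a $\cP_m$-algebra $X$ there is a natural map of graphs $c\colon\Phi UX\to UX$. It is composition on the skeleton, and is given by the $c_j$ on complexes. A $\cP_{m+1}$-structure on $X$ is an extension of $c$ to $\Cone\Phi UX$. So we obtain a functor
\begin{equation}\label{equifier}
\bA(\cP_{m+1})\to\bA(\cP_m)\times_{\Fun(\Lambda^2_0,\Gr_n)}\Fun(\Delta^2,\Gr_n),
\end{equation}
where $X\in\bA(\cP_m)$ is sent to the span $\Cone\Phi UX\leftarrow\Phi UX\to UX$.

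The right side of \eqref{equifier} is a cartesian fibration over $\Str_{n-1}$. Indeed, a pullback map $u^*X\to X$ is cartesian as a map of graphs, so an extension for $X$ lifts uniquely to one for $u^*X$. The functor \eqref{equifier} preserves cartesian arrows. On the fibre over $C$ it is the functor of Lemma \ref{lemcell}(i) for $\cP_C$. Hence it is an equivalence.

Let $X_\bullet$ be a $U$-split simplicial object of the right side. By induction, its image in $\bA(\cP_m)$ has a colimit whose image under $U$ is the split colimit. Every functor preserves split colimits. So this colimit is also preserved by $\Phi U$ and $\Cone\Phi U$, that is, by the functor to $\Fun(\Lambda^2_0,\Gr_n)$. The image of $X_\bullet$ in $\Fun(\Delta^2,\Gr_n)$ is split at each of the three vertices. It therefore has a pointwise colimit, which is preserved by restriction to $\Lambda^2_0$. Thus $X_\bullet$ has a colimit, and $U$ preserves it. Conservativity is clear from \eqref{equifier}. This completes the induction.

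Finally, $\bA(\cP)\simeq\lim_m\bA(\cP_m)$, by Lemma \ref{lemcell}(ii) applied to each fibre. A limit of Beck functors is a Beck functor. Now apply (F4).
\end{proof}

\section{Dg Gray categories}\label{sec4}

\subsection{The definition}
By [Sh2, Sect. 3], the product $\sotimes$ is skew monoidal. Its associator
$$
\alpha\colon(A\sotimes B)\sotimes E\to A\sotimes(B\sotimes E)
$$
is not invertible. Its unit is the one-object dg category $\uk$, and the unit maps are invertible.

\begin{defn}
A {\it dg Gray category} $\mathcal A$ consists of a set of objects, dg categories $\mathcal A(x,y)$, objects $\id_x\in\mathcal A(x,x)$, and dg functors
$$
M\colon\mathcal A(y,z)\sotimes\mathcal A(x,y)\to\mathcal A(x,z).
$$
One requires that $M(M\sotimes\id)=M(\id\sotimes M)\alpha$, and that the $\id_x$ are two-sided units.
\end{defn}

Strict dg 2-categories are examples, through the projection $A\sotimes B\to A\otimes B$. So is $\Cat_\dg^\coh(\k)$, with the twisted composition of [Sh2].

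The presentation of $\sotimes$ in [Sh2, Sect. 2] shows that the objects and 1-cells of $\mathcal A$ form a category. The remaining structure consists of identity 2-cells, vertical composition, whiskerings, and braces $\theta\{\psi_1,\dots,\psi_m\}$. All of these are multilinear operations whose arguments form a pasting diagram. Every axiom, evaluated on generators, is a multilinear identity whose variables form a pasting diagram with at most three columns. Hence dg Gray categories are the algebras over a dg 2-operad given by generators and relations. We denote it by $\cO$; the notation is justified in Lemma \ref{lemO}.

\subsection{Modules}
Let $C$ be a category. Let $G$ be a family of complexes $G(f,g)$ indexed by its pairs of parallel arrows. Denote by $F_C(G)$ the free $\cO_C$-algebra on $G$. A map from $F_C(G)$ to any dg Gray category $\mathcal B$ is a functor $u\colon C\to\sk\mathcal B$ together with chain maps $G(f,g)\to\mathcal B(uf,ug)$.

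We compute $F_C(G)$ through its regular representation, as in the construction of free monoids in [Ke]. A {\it $(C,G)$-module} is a functor $Y\colon C\to\Cat_\dg(\k)$ together with chain maps $G(f,g)\to\Coh(Yf,Yg)$. A morphism of modules is a family of dg functors $Y(x)\to Y'(x)$ commuting strictly with these data.

\begin{lemma}\label{lemcayley}
For an object $o$ of $C$, the module $F_C(G)(o,-)$, with the object $\id_o$, is initial among $(C,G)$-modules $Y$ with a chosen object of $Y(o)$.
\end{lemma}

\begin{proof}
For a dg Gray category $\mathcal A$, define an $\mathcal A$-module as a family of dg categories $Y(x)$ with unital actions $a\colon\mathcal A(x,y)\sotimes Y(x)\to Y(y)$ such that $a(M\sotimes\id)=a(\id\sotimes a)\alpha$. An object of $Y(o)$ gives dg functors
$$
\mathcal A(o,x)=\mathcal A(o,x)\sotimes\uk\to\mathcal A(o,x)\sotimes Y(o)\to Y(x).
$$
They form a module map by associativity. By the unit axiom it is the only module map sending $\id_o$ to the chosen object.

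By \eqref{adj} and the definition of the twisted composition, an $\mathcal A$-module is the same as a map of dg Gray categories $\mathcal A\to\Cat_\dg^\coh(\k)$. So $F_C(G)$-modules are $(C,G)$-modules.

The morphisms agree as well. Given dg functors $Y(x)\to Y'(x)$, consider the cells of $\mathcal A$ whose actions commute with them. These cells form dg subcategories of the $\mathcal A(x,y)$, which are closed under $M$ by naturality of $\alpha$. Since $F_C(G)$ is generated by $C$ and $G$, the claim follows.
\end{proof}

\begin{lemma}\label{lemO}
Let $I_n$ be the linear span of the poset $[n]$. For $D=(n_1,\dots,n_k)$ with $n_i\ge0$, one has
$$
\cO(D)=\big(I_{n_k}\sotimes(\dots\sotimes(I_{n_2}\sotimes I_{n_1})\dots)\big)(\min,\max).
$$
Thus $\cO$ is the operad of {\rm[Sh2]}, with empty columns allowed, and it is contractible.
\end{lemma}

\begin{proof}
Regard $D$ as a dg 2-graph, with a copy of $\k$ for each 2-cell. By \eqref{free}, $\cO(D)$ is the complex from the source to the target of $D$ in the free dg Gray category on this graph. Operadic composition is substitution.

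A module over this free category is a sequence of dg categories $Y(0),\dots,Y(k)$ with dg functors $I_{n_i}\sotimes Y(i-1)\to Y(i)$. The initial one with an object of $Y(0)$ has $Y(0)=\uk$ and $Y(i)=I_{n_i}\sotimes Y(i-1)$. This gives the formula. The projections of these complexes to $\k$ are quasi-isomorphisms by [Sh1] and [Sh2, Sect. 2].
\end{proof}

\subsection{Free algebras with an arbitrary skeleton}
Fix objects $o,x$ of $C$. For $w\ge1$, define a graph of complexes on the set $C(o,x)$ by
\begin{equation}\label{Ew}
E^w=\bigoplus G(f_w,g_w)\otimes\dots\otimes G(f_1,g_1).
\end{equation}
The sum runs over all composable sequences $l_0,(f_1,g_1),l_1,\dots,(f_w,g_w),l_w$ from $o$ to $x$, where the $l_i$ are arrows and the $(f_i,g_i)$ are parallel pairs. The summand goes from the vertex $l_wf_w\cdots l_1f_1l_0$ to the vertex $l_wg_w\cdots l_1g_1l_0$.

Grade $F_C(G)$ by {\it weight}, giving weight 1 to $G$.

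\begin{lemma}\label{lemfree}
The graded category underlying $F_C(G)(o,x)$ is free on a graph $Q=\bigoplus_{w\ge1}Q^w$, natural in $(C,G)$. Give $Q$ the linear part of the differential. Then there are natural quasi-isomorphisms of graphs $Q^w\to E^w[w-1]$.
\end{lemma}

\begin{proof}
We construct the initial module of Lemma \ref{lemcayley}. Forget differentials first. A module is then a functor $Y$ from $C$ to graded categories, with operations
$$
\gamma\{y_1,\dots,y_m\}\colon fh\to gh',\qquad m\ge0 .
$$
Here $\gamma\in G(f,g)$, and $y_1,\dots,y_m$ is a composable chain from $h$ to $h'$. The operations are multilinear of degree $-m$, and vanish if some $y_i$ is an identity. There are no other relations.

Let $Y(x)$ have objects $C(o,x)$. By induction on weight, define it as the free graded category on
\begin{equation}\label{Q}
Q(x)=\bigoplus l\otimes G(f,g)\otimes BY(x')(h,h').
\end{equation}
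The sum is over $h,h'\colon o\to x'$, $f,g\colon x'\to x''$ and $l\colon x''\to x$, and the summand goes from $lfh$ to $lgh'$. The graph $BY=\bigoplus_{m\ge0}(\overline Y[1])^{\otimes m}$ is the bar construction on the part $\overline Y$ of positive weight. Its term with $m=0$ is $\k$ for $h=h'$ and zero otherwise. The weight $w$ part of \eqref{Q} involves only weights less than $w$ in $Y$, so the induction makes sense.

Let $C$ act by composing with $l$, and let $\gamma\{y_1,\dots,y_m\}$ be the generator with $l=\id$. This is the initial graded module with a chosen object: a map out of it is forced, and is well defined, by induction on weight.

In a dg module, the requirement that $G(f,g)\to\Coh(Yf,Yg)$ be a chain map reads
\begin{equation}\label{diff}
\begin{aligned}
d(\gamma\{y_1,\dots,y_m\})={}&(d\gamma)\{y_1,\dots,y_m\}\pm\gamma\{d_B(y_1,\dots,y_m)\}\\
&\pm g(y_m)\circ\gamma\{y_1,\dots,y_{m-1}\}\pm\gamma\{y_2,\dots,y_m\}\circ f(y_1).
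\end{aligned}
\end{equation}
Here $d_B$ is the total bar differential, and the second line is absent for $m=0$. By induction on weight, \eqref{diff} defines a unique derivation of $Y$ commuting with $C$. Its square vanishes by the same induction, because the Hochschild differential has square zero. The unique graded map from $Y$ to a dg module commutes with $d$, again by \eqref{diff}. Hence $Y=F_C(G)(o,-)$.

The second line of \eqref{diff} is decomposable. So the linear part of $d$ on \eqref{Q} is the differential of the tensor product of $G$ and $BY$.

The projection of $BY(x')$ onto its term with $m=0$ and onto $Q(x')[1]$ is a quasi-isomorphism. To see this, filter by the number of generators. The filtration is finite in each weight, and reduces the claim to the usual calculation of the bar homology of a free category. Substituting this projection repeatedly into \eqref{Q} gives $Q^w\to E^w[w-1]$.
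\end{proof}

\subsection{The free algebras have the correct homotopy type}
Write $K=K_\cO$. We first note that
\begin{equation}\label{homs}
(K\mathcal A)(x,y)\simeq J(\mathcal A(x,y))\quad\text{in }\Fl_1,\text{ naturally in }\mathcal A.
\end{equation}
Indeed, both sides define functors $\bA(\cO)\to\Gr(\Fl_1^s)$ over $\Gr_2$, and they agree on $\bA(\triv)$. Their target is monadic by Proposition \ref{propmon}. Since $\bA(\triv)$ and $\bA(\cO)$ have the same monadic completion, the two functors agree by (F3).

Let $F^\infty_C(G)$ be the free object on $G$ in the fibre of $\Fl_2^s$ over $C$. It exists by Theorem \ref{thm1}.

\begin{prop}\label{propfree}
For every $C$ and $G$, the map $F^\infty_C(G)\to KF_C(G)$ is an equivalence.
\end{prop}

\begin{proof}
Let $S$ be the set of objects of $C$, let $\Gamma$ be its underlying graph, and let $\Gamma^*$ be the free category on $\Gamma$. By [DK], the map $\Gamma^*\to C$ factors as $\Gamma^*\to C_\bullet\to C$, where $C_\bullet$ is a simplicial category with objects $S$ such that:
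\begin{itemize}
\item $C_p$ is free on a graph $\Gamma\sqcup\Gamma_p$;
\item each map $C_\bullet(x,y)\to C(x,y)$ is a weak equivalence.
\end{itemize}
Regard $G$ as a family over $C_p$, supported on pairs of edges of $\Gamma$. Then $F_{C_p}(G)$ and $F^\infty_{C_p}(G)$ are the free objects on the dg 2-graph $(\Gamma\sqcup\Gamma_p,G)$. By Proposition \ref{propK}(i), the maps $F^\infty_{C_p}(G)\to KF_{C_p}(G)$ are equivalences. It suffices to show that both sides take $C_\bullet\to C$ to a colimit diagram in $\Fl(\Fl_1)_S$.

{\it The left side.} For $C'=C$ or $C_p$, and $\mathcal B\in\Fl(\Fl_1)_S$, the cartesian fibration $\sk$ gives
$$
\Map(F^\infty_{C'}(G),\mathcal B)=\Map(C',\sk\mathcal B)\times_{\Map(\Gamma^*,\sk\mathcal B)}\Map(F^\infty_{\Gamma^*}(G),\mathcal B).
$$
The claim follows, since $C$ is the colimit of $C_\bullet$ in $\Fl(\Spaces)_S$.

{\it The right side.} Sifted colimits in $\Fl(\Fl_1)_S$ are computed on Hom objects. Put $Y=F_C(G)(o,x)$ and $Y_p=F_{C_p}(G)(o,x)$. By \eqref{homs}, we must show that $Y=\colim Y_p$ in $\Fl_1$.

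First, $Q^w=\colim Q^w_p$ in the $\infty$-category of $D(\k)$-graphs with a space of vertices. On vertices this is the choice of $C_\bullet$. The edges of the colimit are given by formula \eqref{colgr}, and by Lemma \ref{lemfree} we may replace $Q^w$ by $E^w$. Fix a summand of \eqref{Ew} for $C$. The summands of $E^w_\bullet$ above it are copies of the same complex, indexed by the lifts of $l_0,\dots,l_w$ to $C_\bullet$. These lifts form a product of contractible simplicial sets, which proves the claim.

Let $Y^{\le w}\subset Y$ be the dg subcategory generated by $Q^1,\dots,Q^w$. The decomposable part of the differential is a chain map $Q^w[-1]\to Y^{\le w-1}$. It gives a natural presentation
$$
Y^{\le w}=Y^{\le w-1}\sqcup_{\Path(Q^w[-1])}\Path(\Cone Q^w[-1]).
$$
This is a pushout along a cofibration of cofibrant dg categories with a fixed set of objects. Hence it is a pushout in a fibre of $\Fl_1\to\Spaces$. It is then a pushout in $\Fl_1$, because the inclusion of a fibre of a cartesian fibration preserves weakly contractible colimits.

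The free category functor from graphs to $\Fl_1$ preserves colimits. The category $Y^{\le0}$ is free on the graph with zero edges. So $Y^{\le w}=\colim_pY_p^{\le w}$, by induction on $w$. Now pass to the colimit over $w$.
\end{proof}

\begin{prop}\label{propGray}
The functor $K_\cO\colon\bA(\cO)\to\Fl_2^s$ is an equivalence.
\end{prop}

\begin{proof}
Choose a cofibrant contractible $\cP$, and lift its augmentation to a map $\cP\to\cO$. By Theorem \ref{thm1}, Proposition \ref{propK}(ii) and (F2), it is enough to show that the restriction $\bA(\cO_C)\to\bA(\cP_C)$ is an equivalence for each $C$.

By Theorem \ref{thm1} and Proposition \ref{propfree}, the map of free algebras $\cP_C(G)\to\cO_C(G)$ is a quasi-isomorphism for every $G$. For a $\cP_C$-algebra $X$, consider the normalised total complex $|B(\cO_C,\cP_C,X)|$ of the monadic bar construction. It is an $\cO_C$-algebra, by the shuffle map. There are natural quasi-isomorphisms of $\cP_C$-algebras
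$$
X\longleftarrow|B(\cP_C,\cP_C,X)|\longrightarrow|B(\cO_C,\cP_C,X)| .
$$
If $X$ is an $\cO_C$-algebra, the augmentation $|B(\cO_C,\cP_C,X)|\to X$ is a map of $\cO_C$-algebras. It is a quasi-isomorphism by the display. So the bar construction induces an inverse to restriction.
\end{proof}

\section{Removing the skeleton in dimension two}\label{sec5}

\begin{prop}\label{proploc}
The functor $L\colon\Fl_2^s\to\Cat_2$ is a localisation.
\end{prop}

\begin{proof}
Let $\Fl(\Cat_1)_{\Sets}$ consist of the categorical algebras in $\Cat_1$ with a set of objects. Our functor is the composite
$$
\Fl_2^s\to\Fl(\Cat_1)_{\Sets}\to\Cat_2 .
$$
The second arrow is a localisation by [GH, Th. 5.3.17] and the description of $L$ in Section \ref{secflag}. The first is a map of cartesian fibrations over $\Sets$. By (F2), we may fix the set of objects $S$. We then apply (F5).

Let $\mathcal K_\bullet=(\mathcal K_0\to\dots\to\mathcal K_m)$ be a chain in $\Fl(\Cat_1)_S$, and regard it as a chain in $\Fl(\Fl_1)_S$. By adjunction, a lift of $\mathcal K_\bullet$ is a chain $X_\bullet$ with strict skeleta, together with a map $X_\bullet\to\mathcal K_\bullet$ which is fully faithful and essentially surjective on all Hom categories.

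Full faithfulness says that this map is cartesian for $\sk$. So the $\infty$-category $\mathscr J$ of lifts is a full subcategory of
$$
\Fun([m],\Fl(\Spaces)_S)_{/\sk\mathcal K_\bullet}.
$$
It consists of the chains of ordinary categories $C_\bullet$ for which all the maps $C_i(x,y)\to\pi_0(\sk\mathcal K_i(x,y))$ are surjective.

Choose inductively graphs of sets $\Gamma_0\subset\dots\subset\Gamma_m$, with compatible maps $\Gamma_i\to\sk\mathcal K_i$ which meet all components of all Hom spaces. The free categories $\Gamma_\bullet^*$ give an object of $\mathscr J$.

The coproduct in $\Fl(\Spaces)_S$ of an ordinary category and a free category is their ordinary coproduct. Indeed, this $\infty$-category is presented by simplicial categories with objects $S$ [H1], their model structure is left proper [DK], and free categories are cofibrant. So $C_\bullet\mapsto C_\bullet\sqcup\Gamma_\bullet^*$ is an endofunctor of $\mathscr J$. It receives natural transformations from the identity functor and from a constant functor. Hence $\mathscr J$ is weakly contractible.
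\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The functor $K_\cP$ is an equivalence, by Theorem \ref{thm1} or Proposition \ref{propGray}. By Proposition \ref{proploc}, the functor from $\cP$-algebras to $\Cat_2$ is a composite of localisations. It is therefore the localisation at the maps which it inverts.

A map in $\Fl_2$ is inverted by $L$ exactly when it is an equivalence on complexes of 2-cells, and is essentially surjective on 1-cells and on objects. The last two conditions can be tested in $H^0$. By Proposition \ref{propK}(iii), the inverted maps of $\cP$-algebras are the equivalences.
\end{proof}

Taking $S$ to be a point, the same proof shows that monoids in $(\Cat_\dg(\k),\sotimes)$, localised at the quasi-equivalences, present the $\infty$-category of monoidal $\k$-linear $\infty$-categories.

\section{What dg categories and dg $d$-categories form}\label{sec6}

\subsection{Proof of Theorem \ref{thm3}}
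Apply $K_\cP$ to the given algebra $\Cat_\dg^\coh(\k)$ and complete the Hom categories. This gives a categorical algebra $\mathcal K$ in $\Cat_1$, whose objects are the dg categories. Let $\mathcal N$ be obtained in the same way from the strict 2-category of ordinary natural transformations. By (S1) there is an enriched functor $j\colon\mathcal N\to\mathcal K$.

Coherent and ordinary transformations coincide for functors out of $\uk$. So $j$ identifies $\mathcal K(\uk,A)$ with $\mathcal N(\uk,A)=A$. Consider the representable enriched functor ([Hi2], [He])
$$
H=\mathcal K(\uk,-)\colon\mathcal K\to\CAT_1 .
$$
It sends $A$ to $A$. Its components $H_{A,B}\colon\mathcal K(A,B)\to\RHom(A,B)$ are adjoint to composition. Since $j$ preserves composition, $H_{A,B}\circ j$ is adjoint to the ordinary evaluation $\mathcal N(A,B)\otimes A\to B$.

We claim that $H_{A,B}$ is fully faithful. Let $F,G\colon A\to B$ be dg functors, and let $y$ be the Yoneda embedding of $B$. Choose cofibrant resolutions $F'\to yF$ and $G'\to yG$ of the corresponding bimodules. Let $B'$ be the full dg category of $B$-modules on the representable modules and the values of $F'$ and $G'$. All these modules are cofibrant, and are quasi-isomorphic to representable ones. So $y\colon B\to B'$ is a quasi-equivalence, and $F',G'$ are dg functors $A\to B'$. We argue in three steps.

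First, $H$ commutes with whiskering by $y$. On $\RHom$ this whiskering is an equivalence. On $\mathcal K$ it is fully faithful, by (S2) and the equality $\Coh(F,G)=\Coh(yF,yG)$. So it suffices to treat the pair $(yF,yG)$.

Second, the maps $F'\to yF$ and $G'\to yG$ are objectwise homotopy equivalences. Composing with them changes the coefficients of any Hochschild complex $\Coh(-,-)$ by a quasi-isomorphism. Hence they are invertible in $H^0\Coh_\dg(A,B')$. By (S2) they are invertible in $\mathcal K(A,B')$. So it suffices to treat the pair $(F',G')$.

Third, the complex $\mathcal N(F',G')$ is the complex of bimodule maps $\Hom(F',G')$. We also have
$$
\Coh(F',G')=\Hom(\mathrm{Bar}(A)\otimes_AF',G'),
$$
where $\mathrm{Bar}(A)$ is the normalised bar resolution of the diagonal bimodule. The map $\mathrm{Bar}(A)\otimes_AF'\to F'$ is a quasi-isomorphism of homotopically projective bimodules. So $j$ is a quasi-isomorphism on this pair. By [To, Th. 6.1], evaluation identifies $\RHom(A,B)$ with the dg category of cofibrant bimodules whose values are quasi-isomorphic to representable $B$-modules. So $H\circ j$ is a quasi-isomorphism on this pair too. This proves the claim.

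If $A$ is cofibrant, every map $A\to B$ in the homotopy category is represented by a dg functor. Then $H_{A,B}$ is also essentially surjective. Every dg category has a cofibrant replacement. Therefore the restriction of $H$ to cofibrant dg categories is fully faithful and essentially surjective, which is the first assertion.

For any $A$, the enriched functor $H$ induces a map between the $E_2$-algebras of endomorphisms of $\id_A$. By the claim it is an equivalence. \qed

\subsection{Proof of Theorem \ref{thm4}}
For (i), pull $\CAT_d$ back along $u$, using the cartesian fibration $\sk$ of Section \ref{secflag}. The result lies in $\Fl_{d+1}^s$, and Theorem \ref{thm1} applies.

For (ii), put $n=d+1\ge3$. Let $x$ be an object of a linear $(\infty,n)$-category $\mathcal K$. Then $\End(\id_x)$ is an $E_2$-algebra in $\Cat_{n-2}$. The fundamental groupoid $\Pi(\mathcal K,x)$ of its space of objects is therefore braided monoidal.

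Suppose that $\mathcal K=LZ$ with $Z\in\Fl_n^s$. We may assume that $x$ is an object of $Z$. The 2-cells $\id_x\Rightarrow\id_x$ of $Z$ form a discrete $E_2$-space, that is, a commutative monoid. The map $Z\to LZ$ gives an essentially surjective braided functor from this monoid to $\Pi(\mathcal K,x)$. Hence the braiding of $\Pi(\mathcal K,x)$ is a symmetry.

Let $\mathcal B\in\Cat_{d-1}$ be the linearisation of the braid groupoid. For $d=2$, its endomorphism algebras are the group algebras of the braid groups. For $d>2$, its 1-cells are braids, and it has only identity cells above them, with their scalar multiples in the top dimension. It is an $E_2$-algebra in which the square of the elementary braid is not the identity.

Let $A\in\Cat_d$ be the completion of the category with one object and endomorphisms $\mathcal B$. It is an associative algebra in $\Cat_d$. Its action on itself is a monoidal functor $A\to\CAT_d(A,A)$, and evaluation at the unit is a left inverse of the underlying functor. On endomorphisms of the unit objects we obtain an $E_2$-map $\mathcal B\to\End(\id_A)$ whose underlying functor has a left inverse. So the braiding of $\Pi(\CAT_d,A)$ is not a symmetry.

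Thus neither $\CAT_d$ nor its small full subcategory on $A$ is of the form $LZ$ with $Z\in\Fl_n^s$. \qed

\appendix

\section{Proof of Lemma \ref{lemcell}}\label{appA}

Let $R$ be a cellular dg operad with colours $\Lambda$. Its algebras have a model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. This is [BF, Th. 3.1.1]; the proof, by a path object, does not depend on the number of colours. So $U\colon\bA(R)\to D(\k)^\Lambda$ is conservative, and its left adjoint is computed by the free algebra $R(V)$. Since $R$ is $\Sigma$-cofibrant, $U$ preserves sifted colimits [PS, Sect. 7].

By [L2, Cor. 4.7.3.16], a functor $\bA(R)\to\mathscr E$ over $D(\k)^\Lambda$ is an equivalence under the following two conditions:
\begin{itemize}
\item[(a)] $\mathscr E$ has sifted colimits, and its forgetful functor is conservative and preserves them;
\item[(b)] for every $V$ and every $Y\in\mathscr E$, the map $\Map_{\mathscr E}(R(V),Y)\to\Map(V,UY)$ is an equivalence.
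\end{itemize}

\medskip\noindent{\it Proof of (i).}
Let $\mathscr E$ be the $\infty$-category of objects of $\bA(R_m)$ with a null-homotopy of $c$. Condition (a) holds because $\Phi$ preserves sifted colimits. We check (b) for $X=R_{m+1}(V)$.

As a graded space, $X$ is spanned by planar trees whose vertices are cells of $R_{m+1}$ and whose leaves are decorated by $V$. Let $X_i$ be spanned by the trees in which every path from the root meets at most $i$ of the new cells $z_j$. This is a dg $R_m$-subalgebra, and $X_0=R_m(V)$.

Put $N_0=0$ and $N_{i+1}=\Phi X_i$. As a graded $R_m$-algebra, $X_i$ is free on $V\oplus N_i[1]$. The cells $z_j$ give a null-homotopy of $c\colon N_i\to X_i$. The algebra $X_{i+1}$ is obtained from $X_i$ by freely extending this null-homotopy to $N_{i+1}$. More precisely, it is the pushout of $X_i$ along the map of free $R_m$-algebras induced by the injection
$$
N_{i+1}\cup_{N_i}\Cone N_i\to\Cone N_{i+1}.
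$$
So each $X_i$ is cofibrant, and these pushouts are homotopy pushouts.

Fix $Y\in\mathscr E$. For a map $\varphi\colon X_i\to Y$ in $\bA(R_m)$, the restriction of $\varphi c$ to $N_i$ has two null-homotopies. One comes from $X_i$, and the other from $Y$. Let $M_i$ be the space of maps $\varphi$ together with a path between these two. Since $X=\colim X_i$ and $\Phi X=\colim N_i$, we have
$$
\Map_{\mathscr E}(X,Y)=\lim_iM_i,\qquad M_0=\Map(V,UY).
$$
It remains to show that $M_{i+1}\to M_i$ is an equivalence. We compare their fibres over a map $\varphi\colon X_i\to Y$.

Let $Z_i$ and $Z_{i+1}$ be the spaces of null-homotopies of $\varphi c$ on $N_i$ and on $N_{i+1}=\Phi X_i$. Let $r\colon Z_{i+1}\to Z_i$ be the restriction. The algebra $X_i$ gives a point $a\in Z_i$, and $Y$ gives a point $b\in Z_{i+1}$.

The fibre of $M_i$ is the space of paths from $a$ to $r(b)$. By the pushout description, the fibre of $M_{i+1}$ is the space of triples consisting of a point $h\in Z_{i+1}$, a path from $a$ to $r(h)$, and a path from $h$ to $b$. The map between the fibres composes the paths. It is an equivalence, because the space of points $h$ with a path to $b$ is contractible.

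\medskip\noindent{\it Proof of (ii).}
Condition (a) is clear for $\mathscr E=\lim_m\bA(R_m)$. In $\bA(R_m)$, the algebra $R(V)$ is the filtered colimit of the $R_j(V)$ for $j\ge m$. So for $Y=(Y_m)\in\mathscr E$ we have
$$
\Map_{\mathscr E}(R(V),Y)=\lim_m\lim_{j\ge m}\Map_{R_m}(R_j(V),Y_m)=\lim_m\Map_{R_m}(R_m(V),Y_m).
$$
The second equality holds because the diagonal is cofinal among the pairs $m\le j$. The last limit is $\Map(V,UY)$, which gives (b). \qed

\section{Batanin $n$-operads}\label{appB}

We follow [Ba1,2] and [T].

\subsection{}
A {\it pasting diagram} $D$ is the $n$-globular set associated with an $n$-level tree, which need not be pruned. Its set $D_n$ of $n$-cells may be empty. For $n=2$, we write $D=(n_1,\dots,n_k)$ for the diagram with $k\ge0$ columns, the $i$-th of which has $n_i\ge0$ two-cells.

The free strict $n$-category $[D]$ has a total $n$-cell, the composite of the whole diagram. A {\it substitution} is a strict functor $[D]\to[D']$ preserving the total cells. It sends each $\nu\in D_n$ to the composite of a subdiagram $D'_\nu$.

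A {\it dg $n$-operad} $\cP$ consists of complexes $\cP(D)$, a unit in the component of the $n$-globe, and associative and unital compositions
$$
\cP(D)\otimes\bigotimes_{\nu\in D_n}\cP(D'_\nu)\to\cP(D'),
$$
one for each substitution. The operad $\triv$ has all components equal to $\k$. An operad is {\it contractible} if it is equipped with a map to $\triv$ which is a quasi-isomorphism in each arity.

Cellular contractible operads exist, by the small object argument. The augmentation of a contractible operad is a surjective quasi-isomorphism. So a cofibrant contractible operad maps to every contractible one over $\triv$.

\subsection{}
Let $C$ be a strict $(n-1)$-category, and let $X$ be a family of complexes indexed by its pairs of parallel $(n-1)$-cells. A {\it labelling} $\ell$ of $D$ in $C$ is a map to $C$ from the $(n-1)$-globular set underlying $D$. Composing the source and the target of $D$ in $C$ gives parallel cells $s\ell$ and $t\ell$. Put
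$$
X^\ell=\bigotimes_{\nu\in D_n}X(\ell s\nu,\ell t\nu).
$$
The complexes $\prod_\ell\underline{\Hom}(X^\ell,X(s\ell,t\ell))$ form a dg $n$-operad. A {\it $\cP$-algebra} structure on $(C,X)$ is a map from $\cP$ to this operad. The free algebra on a dg $n$-graph is given by \eqref{free}.

The same product over labellings turns any symmetric dg operad, coloured by the parallel pairs of $C$, into a dg $n$-operad. This functor has a left adjoint $\cP\mapsto\cP_C$, given by generators and relations. By adjunction, $\cP_C$-algebras are $\cP$-algebras with skeleton $C$. Also by adjunction, attaching to $\cP$ a cell of arity $D$ attaches to $\cP_C$ one cell for each labelling of $D$. For terminal $C$, the operad $\cP_C$ is Batanin's symmetrisation of $\cP$.

\end{document}
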